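\documentclass{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\ph\varphi
\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\newcommand\WS{\ensuremath{\mathsf{WS}}}
\newcommand\IPC{\ensuremath{\mathsf{IPC}}}
\newcommand\GL{\ensuremath{\mathsf{GL}}}
\newcommand\Grz{\ensuremath{\mathsf{Grz}}}
\newcommand\KF{\ensuremath{\mathsf{K4}}}
\newcommand\SF{\ensuremath{\mathsf{S4}}}
\newcommand\wKF{\ensuremath{\mathsf{wK4}}}
\newcommand\sP{\mathcal P}
\newcommand\sQ{\mathcal Q}
\newcommand\sJ{\mathcal J}
\newcommand\sU{\mathcal U}

\title{Comprehension and fixed points over transitive modal logics}
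\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In 1979, van Benthem \cite{vB} observed that Kripke incompleteness can be read as a failure of conservativity. Modal axioms are sentences of monadic second-order logic, and a second-order calculus may derive from them modal formulas that the modal calculus does not derive. He showed that this happens already for \emph{weak second-order logic} \WS, in which set quantifiers can be instantiated only by first-order formulas. Thus the equivalence
\begin{equation*}\label{cons}
L\vdash_{\WS}\ph\iff\ph\in L\qquad\text{for all modal formulas }\ph
\tag{C}
\end{equation*}
fails for some normal modal logic $L$.

Van Benthem's logic is not transitive. Kripke incomplete extensions of \SF\ and of the intuitionistic calculus \IPC\ were found by Fine \cite{Fine} and Shehtman \cite{Shehtman}, and stronger forms of incompleteness were obtained by Litak \cite{Litak}. Their proofs, however, evaluate a variable at a set assembled from an infinite sequence of points or of definable sets, and \WS\ provides no such step. Among the open problems concluding \cite{HL}, Holliday and Litak raise the possibility that \eqref{cons} holds for all normal extensions of \KF.

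In this paper we answer their question negatively. Condition \eqref{cons} fails for explicit finitely axiomatized extensions of the provability logic \GL, of the Grzegorczyk logic \Grz, and of \IPC. Moreover, let $\WS_k$ be the subsystem of \WS\ in which sets are defined using at most $k$ individual variables. For every $k\ge2$, and over each of these three logics, we find a finitely axiomatized $L$ and a formula $\ph$ with
\begin{equation*}\label{hier}
L\vdash_{\WS_{k+1}}\ph\qquad\text{and}\qquad L\nvdash_{\WS_k}\ph.
\tag{H}
\end{equation*}
So the gap cannot be closed by adding finitely many first-order definable connectives to the modal language.

Fixed points behave in the opposite way, although they go beyond first-order definability. We prove that Kozen's $\mu$-calculus \cite{Kozen} is conservative over \emph{every} normal extension of \KF, and even of the weakly transitive logic \wKF. For Kripke complete logics this is immediate, and for \SF, \wKF\ and a number of their extensions the corresponding $\mu$-calculi are known to be complete \cite{GH,BBF}. The new case is that of incomplete logics, including those which are not determined by complete algebras at all.

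Both arguments are elementary. For \eqref{hier}, one axiom makes a certain graph connected, as far as admissible sets can tell. Two more axioms force a first-order property of vertices to be preserved along the edges. This property mentions antichains of size $k+1$, which cannot be detected with $k$ variables. For the $\mu$-calculus, we adjoin fixed points to an algebra one at a time, without leaving its variety. Here we use a device of Jibladze and Kuznetsov \cite{JK}, who made the filter of elements dense over a given element of a Heyting algebra principal by means of the algebra of polynomial functions on that filter.

Notation and auxiliary facts are collected in \S\ref{prelim}. The examples for \eqref{hier} are constructed in \S\ref{counter}. A single fixed point is adjoined in \S\ref{step}, and all of them in \S\ref{embed}. The last section shows that weak transitivity is needed, and corrects a conservativity statement from \cite{KSZ}.

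\section{Preliminaries}\label{prelim}

All modal logics are normal, and $L\oplus\psi$ is the least such logic containing $L$ and $\psi$. We write $\boxdot x$ for $x\land\Box x$, so that $\wKF=\mathsf K\oplus(\boxdot p\to\Box\Box p)$. The connectives $\land$ and $\lor$ bind more strongly than $\to$.

A \emph{general frame} $(V,R,\sQ)$ is a Kripke frame with a Boolean algebra $\sQ$ of \emph{admissible} subsets closed under $\Diamond$. A modal formula is valid in it if it is true everywhere under all admissible valuations. If $R$ is a preorder, validity of intuitionistic formulas is defined in the same way, using valuations in admissible upper sets. When a valuation is fixed, we identify a formula with its truth set.

\begin{Definition}
Consider the language with individual variables, set variables, equality of individuals and a binary relation symbol $R$. The system \WS\ is two-sorted predicate logic with the comprehension axioms
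\[
\exists X\,\forall x\,(x\in X\leftrightarrow\psi),
\]
where $\psi$ contains neither $X$ nor set quantifiers. Parameters of both sorts are allowed. The system $\WS_k$ has only those comprehension axioms in which at most $k$ distinct individual variables occur, free or bound.
\end{Definition}

Comprehension is equivalent to the scheme instantiating universal set quantifiers by first-order formulas. Note that the word ``weak'' does not refer to quantification over finite sets.

For $k\ge2$, models of $\WS_k$ can be regarded as general frames. We write $L\vdash_{\WS_k}\ph$ if the sentence expressing validity of $\ph$ is derivable in $\WS_k$ from the sentences expressing validity of the members of $L$. By the completeness theorem for two-sorted logic, this means that $\ph$ is valid in each model of $\WS_k$ validating $L$. In particular it holds whenever $\ph\in L$. The same conventions apply to \WS. For intuitionistic formulas, $R$ is in addition assumed to be a preorder.

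For an intuitionistic formula $\psi$, let $\psi^\circ$ be the result of prefixing $\boxdot$ to every variable and every implication in $\psi$, where $\neg\chi$ stands for $\chi\to\bot$.

\begin{Proposition}\label{transl}
Let $(V,R,\sQ)$ be a model of $\WS_k$, $k\ge2$, validating \KF, and let $\le$ be the reflexive closure of $R$. Then $R$ is transitive, $(V,\le,\sQ)$ is a model of $\WS_k$, and an intuitionistic formula $\psi$ is valid in $(V,\le,\sQ)$ iff $\psi^\circ$ is valid in $(V,R,\sQ)$.
\end{Proposition}
\begin{proof}
For transitivity, evaluate $p$ in $\Box p\to\Box\Box p$ at the set of successors of a point. The second assertion holds since $\le$ is defined without quantifiers. For the third, $\boxdot$ maps $\sQ$ onto the family of admissible upper sets. By induction, the truth set of $\psi^\circ$ under a valuation $v$ is that of $\psi$ under $p\mapsto\boxdot v(p)$.
\end{proof}

We will need the usual back-and-forth criterion for $k$-variable formulas \cite{Barwise}.

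\begin{Proposition}\label{pebble}
Let $\sJ$ be a set of finite partial isomorphisms from a relational structure to itself, closed under restrictions and inverses. Suppose that each member of $\sJ$ defined at fewer than $k$ points can be extended within $\sJ$ to any given point. Then members of $\sJ$ preserve all first-order formulas with at most $k$ variables.
\end{Proposition}
\begin{proof}
Use induction on formulas. Since $\exists x\,\psi$ has fewer than $k$ free variables, one may restrict the map to their values and then extend it to a witness.
\end{proof}

The rest of this section is used only from \S\ref{step} on. An element $u$ of a \wKF-algebra is \emph{open} if $u\le\Box u$. Open elements are closed under finite meets, and $\boxdot x$ is the largest open element below $x$. We write $x\equiv_u y$ for $u\land x=u\land y$.

\begin{Definition}
An operation on a \wKF-algebra is \emph{local} if it respects $\equiv_u$ for every open $u$. An \emph{expanded algebra} is a \wKF-algebra equipped with a possibly empty family of additional local operations.
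\end{Definition}

The Boolean operations and $\Box$ are local. Hence so are all \emph{polynomials} of an expanded algebra, that is, all operations given by terms with parameters. Locality of an operation is expressed by a universal sentence.

For a monotone map $F$, we denote by $\mu F$ the least $x$ with $F(x)\le x$, and by $\nu F$ the greatest $x$ with $x\le F(x)$. When these exist they are fixed points of $F$, and they depend monotonically on $F$. If there are several variables, we write $\mu x.f$ and $\nu x.f$.

\begin{Proposition}\label{localfix}
Let $f(x,\bar y)$ be a local operation, monotone in $x$, such that $m(\bar y)=\mu x.f(x,\bar y)$ exists for all $\bar y$. Then $m$ is local.
\end{Proposition}
\begin{proof}
Let $u$ be open, let $\bar y\equiv_u\bar y'$ coordinatewise, and put $z=u\to m(\bar y')$. Then $z\equiv_u m(\bar y')$, so
\[
f(z,\bar y)\equiv_u f(m(\bar y'),\bar y')=m(\bar y').
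\]
Thus $f(z,\bar y)\le z$, whence $m(\bar y)\le z$, that is, $u\land m(\bar y)\le m(\bar y')$. Now use symmetry.
\end{proof}

Part (a) of the next statement is an algebraic version of finite convergence results known for transitive and weakly transitive frames; compare \cite{AF,PT}.

\begin{Proposition}\label{box}
Let $h$ be a monotone local unary operation on a \wKF-algebra. Put $F(x)=\Box h(x)$ and $G(x)=\boxdot F(F(x))$. Then
\begin{itemize}
\item[(a)] $\nu F$ exists and equals $F(F(1))$;
\item[(b)] if $\mu G$ exists, then $\mu F$ exists and equals $F(\mu G)$.
\end{itemize}
\end{Proposition}
\begin{proof}
If $z=\Box y$, then $y\land z=\boxdot y$ is an open element below $z$, so $y\le z\to\boxdot z$. Applying $\Box$, we obtain
\begin{equation}\label{almost}
z\le\Box(z\to\boxdot z)\qquad\text{for every value $z$ of $F$.}
\end{equation}

(a) Put $x_1=F(1)$, $x_2=F(x_1)\le x_1$ and $v=\boxdot x_1$. Since $x_1\equiv_v1$, locality gives $x_2\equiv_vx_1$, so $v\le x_2$. By \eqref{almost},
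\[
x_2\le x_1\le\Box(x_1\to v)\le\Box(x_1\to x_2).
\]
Hence $x_2$ lies below the open element $w=\boxdot(x_1\to x_2)$. From $x_1\equiv_wx_2$ we get $x_2\equiv_wF(x_2)$, so $x_2\le F(x_2)$. On the other hand, $x\le F(x)$ implies $x\le F(F(x))\le x_2$.

(b) Put $u=\mu G$, $x_1=F(u)$ and $x_2=F(x_1)$. Then $u=\boxdot x_2$ is open and $u\le F(1)$. As $F(u)\equiv_uF(1)$, we have $u\le x_1$, and hence $x_1\le x_2$. By \eqref{almost},
\[
x_2\le\Box(x_2\to u)\le\Box(x_1\to u).
\]
Hence $x_2\land\neg x_1$ lies below $w=\boxdot(x_1\to u)$. But $x_1\equiv_wu$ gives $x_2\equiv_wx_1$. So $x_2\land\neg x_1=0$, that is, $F(x_1)\le x_1$. Finally, if $F(x)\le x$ then $G(x)\le x$, so $u\le x$ and $x_1\le F(x)\le x$.
\end{proof}

We write $A\preceq_1B$ if $A$ is an \emph{existentially closed} subalgebra of $B$, that is, if universal sentences with parameters from $A$ which hold in $A$ also hold in $B$. In this case $A$ and $B$ generate the same variety. The relation $\preceq_1$ is transitive, and each member of a $\preceq_1$-chain is existentially closed in the union of the chain.

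\section{The counterexample}\label{counter}

\begin{Theorem}\label{main}
For every $k\ge2$ there are intuitionistic formulas $\sigma$ and $\ph$, a countable poset $(W,\le)$ and a family $\sP$ of its subsets such that
\begin{itemize}
\item[(a)] $(W,\le,\sP)$ and $(W,<,\sP)$ are models of $\WS_k$, validating \Grz\ and \GL\ respectively;
\item[(b)] $\sigma$ is valid in $(W,\le,\sP)$, while $\ph$ is not;
\item[(c)] $\ph$ is valid in every preordered model of $\WS_{k+1}$ in which $\sigma$ is valid.
\end{itemize}
\end{Theorem}
\begin{proof}
Let $I=\omega+\omega^*$ be the chain of natural numbers followed by a reversed copy of itself. It has least element $0$ and greatest element $\infty$, and every $i\ne\infty$ has an immediate successor $i+1$.

The \emph{ladder} $M_6$ consists of the pairs $(i,j)$, $i\in I$, where $0\le j\le k$ if $i\in\omega$, and $1\le j\le k$ if $i\in\omega^*$. We call $i$ the \emph{level} and $j$ the \emph{column} of such a point. The order is given by
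\[
(i,j)<(i',j')\iff i>i',\text{ and }j\ne j'\text{ in case }i=i'+1.
\]
Thus level $0$ is at the top. As in \cite{Fine,Shehtman}, an axiom will serve to produce each level of a ladder from the preceding one. We note two properties of $M_6$.
\begin{itemize}
\item[(L1)] No point is incomparable with all members of a four-element chain. Indeed, such a chain meets four levels, while levels of incomparable points are equal or adjacent.
\item[(L2)] An antichain with at least three points lies in one level. Indeed, incomparable points from different levels have the form $(i,j)$, $(i+1,j)$, and any third point is comparable with one of them.
\end{itemize}

For $s=1,\dots,5$, let $M_s$ be a chain with $s+6$ elements. These chains will act as markers. Let $Y$ be the disjoint union of the posets $M_1,\dots,M_6$. We obtain $W$ by adding to $Y$ the following points, none of which is above a point of $Y$.
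\[
\begin{array}{l|l}
\text{point}&\text{what lies strictly above it}\\\hline
t_i\quad(i\in I)&M_1,\ M_2,\ \text{all levels }i'<i,\ \text{and also $M_4$ if }i=\infty\\
e_i\quad(i\in I,\ i\ne\infty)&M_3,\ t_i,\ t_{i+1},\ \text{and everything above $t_i$ or }t_{i+1}\\
r&\text{all other points}
\end{array}
\]
Let $T$ and $E$ be the sets of all $t_i$ and of all $e_i$. One may think of $e_i$ as an edge joining $t_i$ to $t_{i+1}$. We call $M_6$, $T$ and $E$ the three \emph{sorts}, and $i$ the \emph{index} of $(i,j)$, $t_i$ and $e_i$. Let $\sP$ consist of the sets whose intersection with each sort is finite or cofinite in that sort.

To prove (a) we need the following

\begin{Proposition}\label{closed}
Let $\psi(x)$ be a first-order formula with at most $k$ variables, in the language with $\le$, equality and predicates for finitely many members of $\sP$. Then the set defined by $\psi$ belongs to $\sP$.
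\end{Proposition}
\begin{proof}
Suppose that $\psi$ splits some sort into two infinite parts. Take a nonprincipal ultrapower over $\omega$ of the whole structure, including $I$ and the index and column functions. We obtain an $\aleph_1$-saturated structure $\widetilde W\supseteq W$, ordered by the same rules as $W$, with indices in a chain $\widetilde I\supseteq I$. Call the points of $\widetilde W\setminus W$ \emph{new}. There are new points $a$, $b$ of the same sort such that $\psi(a)$ holds and $\psi(b)$ fails. Each of the given predicates is constant on the new points of each sort.

Divide $\widetilde I$ into \emph{blocks}, the classes of indices at finite distance from each other. The first and the last block together form $I$. The other blocks have the order type of the integers, and a point is new iff it has an index in one of them. By saturation, between any two blocks there is a third. Adjacent levels have the same set of columns, so all levels in a block have the same set of columns, of size at least $k$.

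Let $\sJ$ consist of the finite partial maps $f$ of $\widetilde W$ which fix the points of $W$ in their domain, send new points to new points of the same sort, and satisfy the following condition. There is a strictly increasing assignment $Z\mapsto Z'$ of blocks, defined on the blocks containing indices of new points of $\operatorname{dom}f$, such that on the points with index in $Z$,
\begin{itemize}
\item $f$ acts on indices by an order isomorphism $Z\to Z'$;
\item $f$ acts on columns by a partial injection from the columns of $Z$ to those of $Z'$.
\end{itemize}
Whether one indexed point is below another depends only on their sorts, on the order and adjacency of their indices, and, for equal or adjacent levels, on equality of columns. The order between a new point and a point without an index depends only on the sort of the former. So members of $\sJ$ are partial isomorphisms for the language of $\psi$. Clearly $\sJ$ is closed under restrictions and inverses.

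Let $f\in\sJ$ be defined at fewer than $k$ points, and let $c$ be another point. If $c\in W$, send it to itself. If $c$ is new and its block $Z$ has no image yet, choose $Z'$ by density, and send $c$ to any point of its sort with index in $Z'$. Otherwise the index of the image of $c$ is already determined. If $c$ is a ladder point, so is the column of the image, unless the column of $c$ is not used by the points of $\operatorname{dom}f$ with index in $Z$. In that case choose an unused column of $Z'$; there is one, since fewer than $k$ are in use.

Thus Proposition \ref{pebble} applies. But the map $a\mapsto b$ belongs to $\sJ$, a contradiction.
\end{proof}

Singletons belong to $\sP$, so individual parameters can be replaced by set parameters without adding individual variables. Also $<$ and $\le$ define each other without quantifiers. Hence both structures in (a) are models of $\WS_k$.

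Every nonempty $S\in\sP$ has a maximal point. Indeed, if $S$ meets $M_6$, then the set of levels it meets is finite or cofinite in $I$, so has a least element; points of $S$ on that level are maximal in $S$. Otherwise chains in $S$ have bounded length. For $x\in S$, the points of $S$ above $x$ again form a member of $\sP$. So every point of $S$ is below a maximal point of $S$. Applied to the complement of the value of $p$, this gives validity of $\Box(\Box(p\to\Box p)\to p)\to p$ for $\le$, and of $\Box(\Box p\to p)\to\Box p$ for $<$. This proves (a).

We now define the formulas. The first group uses variables $u_1,\dots,u_6$ and $v_1,\dots,v_{11}$. For $1\le s\le6$ put
\[
\bar u_s=\bigvee_{s'\ne s}u_{s'},\qquad \kappa_s=u_s\to\bar u_s,\qquad
\chi_{s,1}=\bar u_s,\qquad\chi_{s,n+1}=v_n\lor(v_n\to\chi_{s,n}),
\]
and let
\[
\rho=\bigvee_{s=1}^6(u_s\to\chi_{s,s+6}),\qquad
\lambda=\bigwedge_{s=1}^5\kappa_s,\qquad
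\alpha=\kappa_1\lor\kappa_2,\qquad
\beta=\alpha\lor\kappa_3,\qquad
\delta=\alpha\lor\kappa_4.
\]
The second group uses further variables $p,q,p_0,\dots,p_k$:
\begin{align*}
\pi_j&=\lambda\land\textstyle\bigwedge_{l\ne j}p_l\to p_j\qquad(0\le j\le k),\\
\theta&=(\beta\land p\to\alpha)\lor(\beta\to p\lor\alpha),\\
\sigma_1&=(\lambda\land\pi_0\to p_1\lor\dots\lor p_k)\to\delta\lor\pi_0\lor\dots\lor\pi_k,\\
\sigma_2&=\rho\to(\beta\land p\to\alpha)\lor\bigl(\lambda\to q\lor(q\to p)\bigr),\\
\sigma_3&=(\rho\to\theta)\to\theta.
\end{align*}
Finally,
\begin{align*}
\sigma&=\rho\lor(\sigma_1\land\sigma_2\land\sigma_3),\\
\ph&=\rho\lor(\beta\land\neg\lambda\to\alpha)\lor(\beta\to\delta\lor\pi_0\lor\dots\lor\pi_k).
\end{align*}

The purpose of the first group is to name the parts of $W$.

\begin{Proposition}\label{rigid}
If a valuation in upper sets of $W$ refutes $\rho$ at some point, then
\[
\rho=W\setminus\{r\},\qquad\lambda=M_6,\qquad\alpha=Y,\qquad\beta=Y\cup T,\qquad\delta=\{x\mid x\nleqslant t_\infty\}.
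\]
\end{Proposition}
\begin{proof}
Put $U_s=u_s\setminus\bar u_s$. These sets are disjoint, and points from two different ones are incomparable. Let $\rho$ fail at $x$. Unwinding $\chi_{s,s+6}$, we find in each $U_s$ a chain $K_s$ of $s+6$ points above $x$.

At most three points of $K_s$ lie outside $Y$. The remaining ones, at least four, lie in a single $M_{g(s)}$. The map $g$ is one-to-one, by (L1) and because $M_1,\dots,M_5$ are chains. So it is a permutation of $\{1,\dots,6\}$. A point outside $Y$ is below all of $M_1\cup M_2$. Hence it is comparable with points from two different sets $U_s$, and belongs to none of the six sets. Thus $K_s\subseteq M_{g(s)}$. Comparing sizes gives $g(s)\ge s$ for all $s$, so $g$ is the identity, and $K_s=M_s$ for $s\le5$.

Every point of $M_{s'}$ is comparable with a point of $K_{s'}$, by (L1) if $s'=6$. So it cannot belong to $U_s$ with $s\ne s'$. Consequently, for $s\le5$ we have $U_s=M_s$, and $\kappa_s$ fails exactly at the points lying below some point of $M_s$. This gives the values of $\lambda$, $\alpha$, $\beta$ and $\delta$. Lastly, $x$ is below both $M_1$ and $M_5$, so $x=r$.
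\end{proof}

Turning to (b), we first refute $\ph$. Let $u_s=M_s$. Let $v_n$ consist of the levels $0,\dots,n-1$ together with the top $n$ points of each of $M_1,\dots,M_5$ (all points, if there are fewer). Let $p_j=\{(0,l)\mid l\ne j\}$. These are admissible upper sets. By induction on $n$, the formula $\chi_{s,n}$ fails at the $n$th point from the top of $M_s$ if $s\le5$, and on level $n-1$ if $s=6$. So $\rho$ fails at $r$, and Proposition \ref{rigid} applies. The second disjunct of $\ph$ is refuted by $t_0$, and the third by $t_\infty$. Hence $\ph$ fails at $r$.

For validity of $\sigma$, it suffices to check that $\sigma_1$, $\sigma_2$, $\sigma_3$ hold everywhere under any admissible valuation refuting $\rho$. We use the values given by Proposition \ref{rigid}.

For $\sigma_1$, suppose that $\delta$ and all $\pi_j$ fail at $x$. Let $P_j$ be the set of ladder points which are not in $p_j$ but are in $p_l$ for all $l\ne j$. These $k+1$ sets are nonempty and disjoint, and any choice of representatives is an antichain. By (L2), such a choice fills a whole level $i$, and $i\in\omega$. Changing one representative cannot change this level, so each $P_j$ is a singleton $\{x_j\}$. Let $y$ be the point of level $i+1$ in the column of $x_0$. As $y\nleqslant x_0$, it satisfies $\lambda\land\pi_0$. As $y<x_j$ for $j\ge1$, it refutes $p_1\lor\dots\lor p_k$. Since $x\le t_\infty<y$, the antecedent of $\sigma_1$ fails at $x$.

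For $\sigma_2$, suppose that $x\ne r$ refutes $\beta\land p\to\alpha$. Then $x$ is below a point of $T\cap p$, so $x$ is $t_i$ or $e_i$ for some $i$. In both cases, all ladder points above $x$ and outside $p$ lie on level $i$. But a failure of $\lambda\to q\lor(q\to p)$ at $x$ requires two distinct comparable such points.

The formula $\sigma_3$ can fail only if $\theta$ fails at $r$ while $\rho\to\theta$ holds there. If $\theta$ fails at $r$, then $T\cap p$ and $T\setminus p$ are both nonempty. One of them is finite, so it is not a union of sets among $\{t_i\mid i\in\omega\}$ and $\{t_i\mid i\in\omega^*\}$. Hence $p$ separates some $t_i$ from $t_{i+1}$. Then $e_i$ satisfies $\rho$ and refutes $\theta$, so $\rho\to\theta$ fails at $r$. This proves (b).

To prove (c), let $(V,\le,\sQ)$ be a preordered model of $\WS_{k+1}$ validating $\sigma$, and suppose that an admissible valuation refutes $\ph$ at a point $w$. We keep the values of the $u_s$ and $v_n$ fixed, and hence those of $\rho,\lambda,\alpha,\beta,\delta$. Since $\rho$ fails at $w$, the formulas $\sigma_1,\sigma_2,\sigma_3$ hold at $w$ for all choices of admissible upper sets as values of $p,q,p_0,\dots,p_k$.

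The other two disjuncts of $\ph$ give points $a,b\ge w$ in $\beta\setminus\alpha$ with the following properties. No point of $\lambda$ is above $a$. The point $b$ is outside $\delta$, and the admissible set
\[
Z=\{x\in\lambda\mid b\le x\}
\]
contains $k+1$ pairwise incomparable points, namely the witnesses for the failure of $\pi_0,\dots,\pi_k$ at $b$. Let $C$ be the union of all $(k+1)$-element antichains in $Z$. It is nonempty. It is defined from $Z$ with $k+1$ variables, so it is admissible. We claim that
\begin{equation}\label{nomin}
\text{for every $y\in C$ there is a $y'\in C$ with $y'\le y$ and $y\nleqslant y'$.}
\end{equation}

Let $x_0,\dots,x_k$ form an antichain in $Z$, and put $p_j=\{x\mid x\nleqslant x_j\}$. Then $x_j$ refutes $\pi_j$, so the consequent of $\sigma_1$ fails at $b$. Hence so does its antecedent. This gives a point $y_0\in Z$ in $\pi_0$ and outside $p_1,\dots,p_k$. Such a point is below $x_1,\dots,x_k$ and not below $x_0$. Renumbering the antichain, we obtain $y_0,\dots,y_k\in Z$ with
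\[
y_j\le x_l\iff j\ne l.
\]
They again form an antichain, since $y_j\le y_l$ with $j\ne l$ would imply $y_j\le x_j$. Given $l$, choose $j$ and $m$ such that $j,l,m$ are distinct. Then $y_j\le x_l$, and $x_l\nleqslant y_j$ because $y_j\le x_m$. This proves \eqref{nomin}.

Now consider
\[
P=\{x\mid\exists y\in C\ \ x\nleqslant y\}.
\]
This is an admissible upper set containing $a$ but not $b$. So for $p=P$ the formula $\theta$ fails at $w$. By $\sigma_3$, it fails at some $e\ge w$ with $e\in\rho$. Thus there are $t,t'\ge e$ in $\beta\setminus\alpha$ with $t\in P$ and $t'\notin P$. Choose $y\in C$ with $t\nleqslant y$, and then $y'$ as in \eqref{nomin}. Since $t'\notin P$, we have $e\le t'\le y'$.

Finally, let $p=\{x\mid t\le x\}$ and $q=\{x\mid y\le x\}$. The point $t$ refutes $\beta\land p\to\alpha$. The point $y'\in\lambda$ refutes $q\lor(q\to p)$, since $y'\notin q$ and $y\in q\setminus p$. Both points are above $e\in\rho$. So $\sigma_2$ fails at $w$, a contradiction.
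\end{proof}

\begin{Corollary}\label{answer}
Let $k\ge2$, let $\sigma$ and $\ph$ be as in Theorem \ref{main}, and let $L=L_0\oplus\sigma^\circ$, where $L_0$ is any of \KF, \SF, \Grz, \GL. Then
\[
L\vdash_{\WS_{k+1}}\ph^\circ\qquad\text{and}\qquad L\nvdash_{\WS_k}\ph^\circ.
\]
The same holds for the intermediate logic $\IPC+\sigma$ and the formula $\ph$. In particular, \WS\ is conservative over none of these logics.
\end{Corollary}
\begin{proof}
By Proposition \ref{transl}, the first assertion follows from (c), and the second from (a) and (b).
\end{proof}

\begin{Remark}
Suppose that finitely many connectives with first-order truth conditions are given, for example the converse, universal, difference and complement modalities, or since and until. If $k$ bounds the number of variables in these conditions, then $\sP$ is closed under all of the connectives. It also contains all singletons. So no calculus for these connectives and nominals, sound for general frames with these closure properties, derives $\ph^\circ$ from $L$.
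\end{Remark}

Over \GL, the hierarchy is strict at its first step as well.

\begin{Proposition}
There is a finitely axiomatized extension of \GL\ over which $\WS_2$ is not conservative.
\end{Proposition}
\begin{proof}
Take $k=2$, delete from $W$ the ladder points with level in $\omega^*$, and define admissible sets as before. The result is a general frame for $<$. Indeed, $\Diamond S$ is cofinite if $S$ meets the ladder; for admissible $S\subseteq T$ it is a finite or cofinite subset of $E\cup\{r\}$; and for $S$ disjoint from $M_6\cup T$ it differs from $\varnothing$, $E$ or $T\cup E$ by a finite set. The verification of \GL, Proposition \ref{rigid}, the refutation of $\ph$ and the verification of $\sigma_2$ and $\sigma_3$ are unchanged. Put
\[
\tau=\delta^\circ\lor\bigl(\Box(\lambda^\circ\to\Box p)\to\Box(\lambda^\circ\to p)\bigr),\qquad
L=\GL\oplus\bigl(\rho^\circ\lor(\boxdot\tau\land\sigma_2^\circ\land\sigma_3^\circ)\bigr).
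\]
Now $t_\infty$ is strictly below the whole ladder, and the ladder has no minimal points. So $\tau$ holds everywhere under any valuation refuting $\rho^\circ$. Hence our frame validates $L$, and $\ph^\circ\notin L$.

In a model of $\WS_2$ validating $L$, the relation $R$ is transitive. It is also irreflexive, by L\"ob's axiom applied to complements of singletons. Suppose that $\ph^\circ$ is refuted in such a model, and follow the proof of (c), this time with $C=Z$. Since $\lambda\subseteq\delta$, we have $b\notin\lambda$, so $C$ is the set of $R$-successors of $b$ in $\lambda$. Evaluating $\tau$ at $b$ with $p=\{y\mid\exists x\in C\ xRy\}$ gives \eqref{nomin}. The rest of the proof of (c) defines sets with only two variables, and again yields a contradiction.
\end{proof}

We leave open whether $\WS_2$ is conservative over all intermediate logics.

\section{The one-step extension}\label{step}

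We now turn to fixed points. By Proposition \ref{box}, the essential case is that of a map with open values.

\begin{Theorem}\label{onestep}
Let $A$ be an expanded algebra, and let $G$ be a monotone unary polynomial of $A$ with open values. Then there is an expanded algebra $B$ with $A\preceq_1B$ in which $\mu G$ exists.
\end{Theorem}
\begin{proof}
Let $D$ be the set of open $d\in A$ with $G(d)\le d$. It contains $1$ and is closed under finite meets. So there is an ultrafilter $\sU$ on $D$ containing all the sets $\{d\in D\mid d\le d_0\}$, $d_0\in D$. Identify $A$ with its diagonal image in the ultrapower $A^D/\sU$, and let $\iota$ be the class of the inclusion map $D\to A$. Let $B$ be the subalgebra generated by $A$ and $\iota$.

By \L o\'s's theorem, $A\preceq_1B$, the element $\iota$ is open, and $G(\iota)\le\iota$. In particular $B$ is an expanded algebra, on which $G$ is still monotone and has open values.

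Let $b\in B$ satisfy $G(b)\le b$. Then $c=G(b)$ is open and $G(c)\le c\le b$, so it suffices to show that $\iota\le c$. Write $c=h(\iota)$ for a polynomial $h$ with parameters in $A$. Since $d\equiv_d1$, locality gives
\begin{equation}\label{key}
d\land h(d)=d\land h(1)\qquad\text{for all }d\in D.
\end{equation}
By \L o\'s's theorem again, there is a $d_0\in D$ with $h(d_0)\in D$. Then $d_1=d_0\land h(d_0)$ belongs to $D$, and $d_1\le h(1)$ by \eqref{key}. For all $d\le d_1$ in $D$, equality \eqref{key} now says that $d\le h(d)$. These $d$ form a member of $\sU$, so $\iota\le h(\iota)=c$.
\end{proof}

\begin{Remark}
The use of the subalgebra generated by the constants and the inclusion map, together with \eqref{key}, is taken from \cite[\S3]{JK}. There one passes to the quotient by an explicitly given filter. Working inside an ultrapower has the effect that all fixed points already present are preserved, since ``$c=\mu F$'' is a universal sentence with parameters for any monotone polynomial $F$.
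\end{Remark}

\section{The embedding}\label{embed}

Formulas of the $\mu$-calculus are built from $\bot$, $\top$, variables and negated variables by means of $\land$, $\lor$, $\Box$, $\Diamond$, $\mu x$ and $\nu x$, where bound variables do not occur negated. Negation of arbitrary formulas is defined by duality. A modal algebra is a \emph{$\mu$-algebra} if every such formula has a value under every valuation, that is, if all the required elements $\mu F$ and $\nu F$ exist.

For a modal logic $L$, let $\mu L$ be the least set of $\mu$-formulas which contains $L$ and the axioms $\psi(\mu x.\psi)\to\mu x.\psi$, and is closed under substitution, modus ponens, necessitation and the rule leading from $\psi(\chi)\to\chi$ to $(\mu x.\psi)\to\chi$. Its members are valid in every $\mu$-algebra validating $L$.

\begin{Proposition}\label{allopen}
Every expanded algebra $A$ has an extension $A'$, with $A\preceq_1A'$, in which $\mu G$ exists for every monotone unary polynomial $G$ of $A'$ with open values.
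\end{Proposition}
\begin{proof}
Well-order the polynomials of $A$ of this kind, and apply Theorem \ref{onestep} to them in turn, taking unions at limit stages. Repeat the whole procedure $\omega$ times, and let $A'$ be the union. A polynomial $G$ as in the statement has its parameters in one of these $\omega$ algebras, and is monotone with open values there. So $\mu G$ exists in the next one, and this is preserved in $A'$.
\end{proof}

To deal with nested fixed points we enlarge the signature step by step. Start from a \wKF-algebra $A_0=A$. Given $A_n$, form $A_n'$ by Proposition \ref{allopen}. For each term $h(x,\bar y)$ of its signature which is monotone in $x$ on $A_n'$, the operation
\[
m_h(\bar y)=\mu x.\Box h(x,\bar y)
\]
is everywhere defined on $A_n'$ by Proposition \ref{box}(b), and is local by Proposition \ref{localfix}. Let $A_{n+1}$ be $A_n'$ with all these operations added.

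Let $A^\mu$ be the union of the $A_n$, in the union of their signatures. Each $A_n$ is existentially closed in the corresponding reduct of $A^\mu$. So $A^\mu$ is an expanded algebra, and every $m_h$ retains its defining property in it.

From now on, terms and monotonicity refer to $A^\mu$. Call a term \emph{basic in $x$} if it has the form $\Box h$ or $\Diamond h$ with $h$ monotone in $x$. The proof of the next statement is the standard elimination of unknowns due to Beki\'c \cite{Bekic}.

\begin{Lemma}\label{bekic}
Let $f(x,\bar y)=\ell(s_1(x,\bar y),\dots,s_n(x,\bar y),\bar y)$, where the term $\ell(z_1,\dots,z_n,\bar y)$ is monotone in each $z_i$, and the terms $s_i$ are basic in $x$. Then $\mu x.f$ and $\nu x.f$ exist for all values of $\bar y$, and are given by terms in $\bar y$.
\end{Lemma}
\begin{proof}
First consider a single basic term. Any $h$ monotone in $x$ belongs to the signature of some stage of the construction, and is monotone there. So $\mu x.\Box h$ is given by $m_h$, while $\nu x.\Box h$ is given by Proposition \ref{box}(a). The case of $\Diamond h$ follows by passing to the dual map $\neg\Diamond h(\neg x)=\Box\neg h(\neg x)$.

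In general we use induction on $n$, the case $n=0$ being trivial. We omit $\bar y$ from the notation. By the induction hypothesis, with $z$ as an additional parameter,
\[
g(z)=\mu x.\ell(s_1(x),\dots,s_{n-1}(x),z)
\]
is given by a term, which is monotone in $z$. Then $s_n(g(z))$ is basic in $z$, so $z_0=\mu z.s_n(g(z))$ is given by a term too. Put $x_0=g(z_0)$. We have $s_n(x_0)=z_0$, and hence $f(x_0)=x_0$.

Suppose that $f(x)\le x$, and put $z=s_n(x)$. Then $g(z)\le x$, so $s_n(g(z))\le z$. Thus $z_0\le z$, and $x_0\le g(z)\le x$. This shows that $x_0=\mu x.f$. The argument for $\nu x.f$ is dual.
\end{proof}

\begin{Theorem}\label{embedding}
The modal reduct of $A^\mu$ is a $\mu$-algebra in which $A$ is existentially closed. In particular, every \wKF-algebra embeds into a $\mu$-algebra generating the same variety of modal algebras.
\end{Theorem}
\begin{proof}
Only the existence of values of $\mu$-formulas remains to be shown. For a set $X$ of variables, call a term \emph{$X$-regular} if it is built by $\land$ and $\lor$ from constituents of three kinds: variables from $X$, terms with no variables from $X$, and terms $\Box h$ or $\Diamond h$ with $h$ monotone in each variable from $X$. Such a term is monotone in each variable from $X$.

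We prove by induction on a $\mu$-formula $\psi$, for all $X$ at once, that if no variable from $X$ occurs negated in $\psi$, then $\psi$ has a value under every valuation, and this value is given by an $X$-regular term. The cases of constants, literals, $\land$, $\lor$, $\Box$ and $\Diamond$ are immediate.

Consider $\mu x.\psi$. By the induction hypothesis, $\psi$ is given by an $(X\cup\{x\})$-regular term $f$. By distributivity we can write
\[
f=f_0\lor(x\land f_1),
\]
where $f_0$ is $(X\cup\{x\})$-regular and does not have the variable $x$ itself among its constituents. Since $f(x)\le x$ iff $f_0(x)\le x$, it suffices to find $\mu x.f_0$. By Lemma \ref{bekic}, this exists and is given by a term $t$ not containing $x$. The term $t$ is monotone in each variable from $X$, because $f_0$ is. Hence $f_0(t)$ is $X$-regular, and it defines the same operation as $t$. The case of $\nu x.\psi$ is dual.
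\end{proof}

\begin{Corollary}\label{mucons}
For every normal extension $L$ of \wKF\ and every modal formula $\psi$,
\[
\psi\in\mu L\iff\psi\in L.
\]
\end{Corollary}
\begin{proof}
If $\psi\notin L$, then $\psi$ is refuted in the Lindenbaum algebra $A$ of $L$. Hence it is refuted in $A^\mu$, which validates $\mu L$. The converse holds by definition.
\end{proof}

\section{Relation to the transitive closure modality}

For a modal logic $L$, let $L^\boxplus$ be the least normal bimodal logic containing $L$ and Segerberg's axioms
\[
\boxplus p\to\Box p,\qquad\boxplus p\to\Box{\boxplus}p,\qquad\boxplus(p\to\Box p)\to(\Box p\to\boxplus p).
\]
It is stated in \cite[Lemma 3.3]{KSZ} that $L^\boxplus$ is conservative over every consistent $L$. This is true for Kripke complete logics, which include those covered by the main theorems of that paper. In general, however, instances of the axioms of $L$ involving $\boxplus$ need not hold in the canonical model of $L$, and the statement fails.

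\begin{Proposition}\label{sharp}
Let $L$ be the logic axiomatized over $\mathsf K$ by
\[
\Box(\Diamond p\to\Box p)\qquad\text{and}\qquad
\Box\bigl((p\to\Box p)\land(\neg p\to\Box\neg p)\bigr)\to\Box p\lor\Box\neg p.
\]
Then the formula $\xi=\Diamond(q\land\Box\bot)\to\Box(\Box\bot\to q)$ belongs to $L^\boxplus$ and to $\mu L$, but not to $L$.
\end{Proposition}
\begin{proof}
Take points $r$ and $a_n$, $b_n$ for $n\in\omega$. Let $r$ see all $a_n$ and $b_n$, let $a_{n+1}$ see only $a_n$, and let $b_{n+1}$ see only $b_n$. The points $a_0$ and $b_0$ see nothing. With the finite and cofinite sets this is a general frame. Points other than $r$ have at most one successor, so only the second axiom at $r$ needs checking. Its antecedent says that $p$ is constant on the $a_n$ and constant on the $b_n$. The two constants agree, because $p$ is finite or cofinite. So $L$ is valid, while $\xi$ fails at $r$ for $q=\{a_0\}$.

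Put $\eta=q\land\Box\bot$. Each of the two calculi proves $\zeta\leftrightarrow\eta\lor\Diamond\zeta$ for a suitable $\zeta$, namely for $\mu x.(\eta\lor\Diamond x)$ or for $\eta\lor\neg{\boxplus}\neg\eta$. This equivalence gives $\neg\zeta\to\Box\neg\zeta$ and $\zeta\to\Box\bot\lor\Diamond\zeta$. By the first axiom we obtain $\Box(\zeta\to\Box\zeta)$, and then $\Box\zeta\lor\Box\neg\zeta$ by the second. Since also $\Box\bot\to(\zeta\leftrightarrow q)$, the formula $\xi$ follows.
\end{proof}

A small change shows that Corollary \ref{mucons} fails already for extensions of
\[
\mathsf K\oplus(p\land\Box p\land\Box\Box p\to\Box\Box\Box p).
\]
In the frame above, add a point $d$ which sees nothing and is seen only by $r$, and let all $a_n$ and $b_n$ see $r$ as well. The finite and cofinite sets are still closed under $\Diamond$. Every point other than $d$ now reaches every point in at most two steps, so the displayed axiom is valid. The formula $\gamma=\Diamond\top\land\Box\Diamond\top$ holds exactly at the $a_n$ and $b_n$. Hence the modality $\Box'p=\Box(\gamma\to p)$ corresponds to the original relation, with $d$ isolated. The logic of the new frame therefore contains the two axioms of Proposition \ref{sharp} written with $\Box'$. It does not contain $\xi$ written with $\Box'$, which its $\mu$-calculus derives as before.

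\end{document}
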